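\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\near}{{\operatorname{near}}}
\newcommand{\mn}{{\operatorname{min}}}
\newcommand{\gm}{{\operatorname{gm}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
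\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{rks}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$L$-functions over finitely generated fields]{$L$-functions of Voevodsky motives over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kahn's nearby $L$-function from global fields to all finitely generated fields. It has an Euler factor at every closed point of any normal model, is independent of $l$, and is multiplicative on exact triangles. In positive characteristic it is rational, and it satisfies a functional equation on every proper model, singular or not. A second $L$-function has the same properties and, for curves and surfaces over a global field, gives Serre's factors at all places. Both rest on a version of Jannsen's semi-simplicity theorem over schemes of finite type over $\Z$. Over a global field, we also characterise the nearby $L$-function uniquely, and express its functional equation through conductors and local constants which do not depend on $l$.
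\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a global field. In \cite{kahn}, Kahn attaches an Euler product $L^\near(M,s)$ to every object $M$ of Voevodsky's category $\DM_\gm(K,\Q)$. Serre's local factors \cite{serre} are not known to be independent of $l$ at the bad places of a number field. Kahn's are defined unconditionally, and they are multiplicative on exact triangles. His theorem has two limitations. The construction needs every closed point of the model of $K$ to be a divisor, which confines it to dimension $1$. Moreover, it does not give Serre's factors at the bad places, even for an elliptic curve.

We remove the first limitation, and show that the second one is not forced by multiplicativity for curves and surfaces (nor in general, granting standard conjectures). Let $K$ be any finitely generated field. A \emph{model} of $K$ is a normal integral separated $\Z$-scheme of finite type with function field $K$.

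\begin{mainthm}\label{A}
Let $S$ be a model of $K$, of dimension $d$. To any $M\in\DM_\gm(K,\Q)$ are canonically associated two Dirichlet series $L^\near(S,M,s)$ and $L^\mn(S,M,s)$, whose definition involves no prime $l$. Each of them has the following properties.
\begin{description}
\item[Convergence] $L(S,M,s)$ converges absolutely in some half-plane.
\item[Euler decomposition] $L(S,M,s)=\prod_x L_x(M,s)$, where $x$ runs through all the closed points of $S$. The factor $L_x(M,s)$ lies in $\Q(N(x)^{-s})$, its inverse zeroes and poles are $N(x)$-Weil numbers, and it does not change when $S$ is replaced by an open neighbourhood of $x$.
\item[Multiplicativity] $M\mapsto L_x(M,s)$ is multiplicative on exact triangles.
\item[Tate twists] $L_x(M(1),s)=L_x(M,s+1)$.
\item[Inductivity] If $f:S'\to S$ is the normalisation of $S$ in a finite extension $K'$ of $K$ and $M'\in\DM_\gm(K',\Q)$, then $L_x(f_*M',s)=\prod_{f(y)=x}L_y(M',s)$.
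\item[Normalisation] If $\sX$ is smooth and projective over a regular neighbourhood of $x$, then $L_x(M(\sX_K)^*,s)=\zeta(\sX_x,s)$. The same holds for Tate twists of direct summands of the relative motive of $\sX$.
\item[Rationality and functional equation] If $S$ is an $\F_q$-scheme, then $L(S,M,s)$ lies in $\Q(q^{-s})$ and its inverse zeroes and poles are $q$-Weil numbers. If $S$ is moreover proper, then
\[L(S,M^*,d-s)=A\,q^{-Bs}L(S,M,s),\]
with $A\in\Q^*$ and $B\in\Z$ given by \eqref{eqAB}.
\end{description}
Along a dense open subset of each prime divisor of $S$, the factors of $L^\near$ are those of the unipotent nearby motive of $M$. In particular, $L^\near$ is Kahn's function when $d=1$.
\end{mainthm}

For archimedean factors, see Remark \ref{rkfinal}. The interest of $L^\mn$ is the following comparison.

\begin{mainthm}\label{B}
Let $X$ be a smooth projective variety over a global field $K$, let $v$ be a finite place, and let $l\nmid N(v)$. Then
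\[L^\mn_v(M(X)^*,s)=\prod_n\det\bigl(1-N(v)^{-s}\Fr_v\mid H^n(\bar X,\Q_l)^{I_v}\bigr)^{(-1)^{n+1}}\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim X\le 2$;
\item[(ii)] the weight-monodromy conjecture holds for $H^*(\bar X,\Q_l)$ at $v$, and $l$-adic homological equivalence agrees with numerical equivalence over the residue field of $v$.
\end{enumerate}
\end{mainthm}

So the properties listed in Theorem \ref{A} do not determine $L^\near$. The introduction of \cite{kahn} asks for properties which do. One more is enough.

\begin{mainthm}\label{Cthm}
Over global fields, $L^\near$ is the only system of local factors which is multiplicative, inductive and normalised, and whose factor at $v$ depends only on the completion at $v$ and on the virtual character of its Weil group on the cohomology of $M$.
\end{mainthm}

The precise statement is Theorem \ref{tuniq}. In Theorem \ref{teps} we also put Kahn's functional equation into Serre's form, with a conductor and local constants independent of $l$. This answers \cite[Question 10.2]{kahn}. It follows quickly from results of Ochiai, T.~Saito, Deligne and Laumon, and we claim little originality for it.

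One would like Theorem \ref{B} to hold with no hypothesis. This would show that the alternating product of Serre's factors is always independent of $l$, and we do not prove it. Nor do we prove any analytic continuation in characteristic $0$.

\subsection*{Strategy}
The problem is to extend $M$ from $K$ to $S$ in a way which is additive, self-dual and compatible with finite direct images. In characteristic $p$ one could use intersection complexes, which are independent of $l$ by a theorem of Gabber \cite{fujiwara}. No such theorem is known over $\Z$. Motivic intersection complexes were constructed by Corti and Hanamura under the conjectures of Grothendieck and Murre \cite{ch}, and by Wildeshaus for motives of abelian type \cite{wild2}.

We follow Wildeshaus's idea that a weight structure with semi-primary heart can replace the perverse $t$-structure. Hone and Williamson, and before them McNamara, use the Krull--Schmidt theorem in a similar way for sheaves; see \cite{hw}. The semi-primarity of Chow motives over a base is a conjecture. However, $L$-functions only see traces of Frobenius, so we may divide by the morphisms all of whose traces vanish. In Section \ref{s2} we adapt Jannsen's argument \cite{jannsen} to show that the quotient is semi-simple, for any $S$. (For an analogue concerning log smooth families, see \cite[\S 3.4]{iknu}.) We can then discard the simple summands which come from closed subsets of codimension $\ge c$. Section \ref{s3} shows that this operation commutes with finite direct images.

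For $c=1$ we obtain $L^\mn$. To obtain $L^\near$, we correct along the divisors by means of Ayoub's nearby motives, and then take $c=2$. This is done in Section \ref{s4}. The last two sections concern global fields.

\subsection*{Conventions and notation}
Schemes are separated and of finite type over $\Z$, except for the spectra of their local rings and residue fields. For a closed point $x$, we set $N(x)=|\kappa(x)|$. We write $\un$ for the unit motive and $\L=\un(-1)[-2]$. Traces and determinants on a complex are the alternating ones.

\section{Motives over a base}\label{s1}

\subsection{The six operations}
Let $\D(S)$ be the category of constructible Beilinson motives over $S$ \cite{cd}, or equivalently of constructible \'etale motives with rational coefficients \cite{ayoub}. For a field it is $\DM_\gm(-,\Q)$. We use freely the six operations, localisation, continuity, absolute purity and duality \cite[\S\S 14, 15]{cd}. Nilpotents in the base do not matter, and isomorphisms can be detected at geometric points. For each prime $l$ there is a realisation functor
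\[R_l:\D(S)\to D^b_c(S[1/l],\bar\Q_l)\]
which commutes with the six operations (\cite{ayoub}, \cite[\S 7.2]{cd2}). Its target is pseudo-abelian. The Hom groups of the target are finite-dimensional, by Deligne's finiteness theorem for $S[1/l]\to\Spec\Z[1/l]$ and \cite[II.3.1]{milne}.

For a closed point $x$, let $\Fr_x$ be the inverse of the Frobenius automorphism of the identity functor of $\D(\kappa(x))$ considered in \cite[\S 2.1]{kahn}. It realises to the geometric Frobenius, and the zeta function of $N\in\D(\kappa(x))$ is
\[\zeta(N,s)=\exp\sum_{n\ge1}\tr(\Fr_x^n\mid N)\frac{N(x)^{-ns}}{n}.\]

Suppose that $S$ is integral of dimension $d$, with function field $K$ and structural morphism $a:S\to\Spec\Z$. Localisation and continuity give an exact sequence
\begin{equation}\label{eqloc}
\bigoplus_{Z}K_0(\D(Z))\to K_0(\D(S))\to K_0(\D(K))\to0,
\end{equation}
where $Z$ runs through the irreducible closed subsets other than $S$. We normalise the duality functor by
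\[D=\uHom(-,\omega_S),\qquad \omega_S=a^!\un\otimes\L^{d-1}.\]
By absolute purity, $\omega_S$ is isomorphic to $\un$ near any regular point. In particular $(DP)_K=(P_K)^*$.

\subsection{Weights}
By H\'ebert \cite{hebert} and Bondarko \cite{bond2}, $\D(S)$ has a bounded weight structure. Its heart $\Chow(S)$ consists of the direct summands of finite sums of objects $p_*\un\otimes\L^n$, with $p$ proper with regular source and $n\in\Z$. Over a finite field, this is the usual category of Chow motives. We need the following facts.
\begin{enumerate}
\item[(W1)] The shift $[1]$ raises weights by $1$. The functors $f^*,f_!$ preserve weights $\le0$, the functors $f_*,f^!$ preserve weights $\ge0$, and $D$ preserves $\Chow(S)$.
\item[(W2)] If the fibre of $\alpha:N\to N'$ has weights $\le-1$, then every morphism from $N$ to an object of weights $\ge0$ factors through $\alpha$. If $N$ has weights $\le0$, there is such an $\alpha$ with $N'\in\Chow(S)$. The dual statements also hold.
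\item[(W3)] The map from the additive Grothendieck group $K_0(\Chow(S))$ to $K_0(\D(S))$ is bijective \cite[Th. 5.3.1]{bond1}.
\item[(W4)] For $U$ open in $S$, the restriction $\Chow(S)\to\Chow(U)$ is full and essentially surjective \cite[Th. 1.7]{wild1}.
\item[(W5)] If $N$ is a motive of weights $\le0$ (resp. $\ge0$) over a finite field, then the eigenvalues of Frobenius on $H^n(R_lN)$ are Weil numbers of weights $\le n$ (resp. $\ge n$).
\end{enumerate}
Property (W2) restates the orthogonality and decomposition axioms. Property (W5) follows by d\'evissage from the Weil conjectures.

\subsection{Nearby motives}
Let $S$ be a model of $K$ and $v$ a point of codimension $1$. Let $i_v$ and $j_v$ be the inclusions of the closed and generic points of the excellent trait $\Spec O_{S,v}$. For $P\in\D(S)$, we compute $i_v^*P$ and $i_v^!P$ after restriction to this trait. Ayoub's unipotent nearby motive is a triangulated functor $\Upsilon_v:\D(K)\to\D(\kappa(v))$, with an exact triangle
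\[i_v^*j_{v*}M\to\Upsilon_vM\to\Upsilon_vM(-1)\by{+1}\]
(\cite[Th. 10.9]{ayoub} for constructibility, and \cite[Th. 11.16]{ayoub}). Together with the localisation triangle, it gives
\begin{equation}\label{eqnear}
[i_v^*P]-[i_v^!P]=(1-\L)[\Upsilon_vP_K]\quad\text{in }K_0(\D(\kappa(v))).
\end{equation}
This is all that we use about $\Upsilon_v$.

\section{Numerical motives over an arithmetic scheme}\label{s2}

\subsection{A theorem of Jannsen, over a base}
Let $S$ be any scheme. For $P\in\Chow(S)$, $u\in\End(P)$, a closed point $x$ and $n\ge1$, consider the categorical trace
\[t_u(x,n)=\tr(i_x^*u\circ\Fr_x^n\mid i_x^*P)\in\Q.\]
It can be computed on the stalk of $R_lP$, for any $l\nmid N(x)$. Since $\Fr_x$ is natural, $t_{uu'}=t_{u'u}$.

\begin{defn}
Let $\sN(P,P')$ be the set of $u:P\to P'$ such that $t_{u'u}=0$ for all $u':P'\to P$. This is an ideal of $\Chow(S)$. We write $\Num(S)$ for the pseudo-abelian envelope of $\Chow(S)/\sN$, and $G(S)$ for its Grothendieck group.
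\end{defn}

Over a finite field, $\sN$ is numerical equivalence. Over $\Z$, the complex $R_lP$ is not known to satisfy the decomposition theorem. The next lemma is a sufficient substitute.

\begin{lemma}\label{lcancel}
Let $P\in\Chow(S)$, and let $E$ be a nonzero direct summand of $R_lP$. Then $\tr(\Fr_x^n\mid E_x)\ne0$ for some closed point $x$ of $S[1/l]$ and some $n\ge1$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the support of $E$, with its reduced structure. Choose a closed point $x$ with $E_x\neq0$, near which $Z$ is regular and the cohomology sheaves of $E|_Z$ are lisse. By absolute purity on $Z$,
\[i_x^!E\simeq i_x^*E(-c)[-2c],\qquad c=\dim O_{Z,x}.\]
By (W1) and (W5), $H^m(i_x^*E)$ has weights $\le m$ and $H^{m+2c}(i_x^!E)$ has weights $\ge m+2c$. Hence $H^m(E_x)$ is pure of weight $m$ for every $m$. So no eigenvalue of Frobenius cancels in the alternating trace.
\end{proof}

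Fix a finite set $\Sigma$ of at least two primes; it will only serve in proofs. Let $\sH$ be the ideal of $\Chow(S)$ formed by the morphisms killed by $R_l$ for all $l\in\Sigma$. Every closed point lies in some $S[1/l]$ with $l\in\Sigma$, so $\sH\subseteq\sN$.

\begin{thm}\label{tjannsen}
For $P\in\Chow(S)$, the $\Q$-algebra $\End(P)/\sN$ is finite-dimensional and semi-simple, and the ideal $\sN/\sH$ of $\End(P)/\sH$ is nilpotent. In particular, $\Num(S)$ is abelian semi-simple.
\end{thm}

\begin{proof}
Let $u\in\sN(P,P)$ and $l\in\Sigma$. Decompose $R_lP=\bigoplus_\lambda E_\lambda$ into the generalised eigenspaces of $R_lu$. For all $k\ge1$ we have
\[0=t_{u^k}(x,n)=\sum_\lambda\lambda^k\tr(\Fr_x^n\mid (E_\lambda)_x).\]
Therefore all the traces on $E_\lambda$ vanish if $\lambda\ne0$, and then $E_\lambda=0$ by Lemma \ref{lcancel}. So $R_l(\sN(P,P))$ is a multiplicatively closed set of nilpotent elements in a finite-dimensional algebra. By Levitzki's theorem, all long enough products of its elements vanish. Hence $\sN/\sH$ is nilpotent.

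Choose $u_1,\dots,u_r\in\End(P)$ whose realisations span the same $\bar\Q_l$-vector space as $R_l(\End P)$. Consider the linear forms $u\mapsto t_{u'u}(x,n)$ with $x\in S[1/l]$. A $\Q$-linear combination of them is determined by its values at the $u_i$, which are rational. So these forms span a $\Q$-vector space of dimension $\le r$. Letting $l$ run through $\Sigma$, we see that $\sN(P,P)$ has finite codimension.

Finally, suppose that $u$ maps to the radical of $\End(P)/\sN$. For any $u'$, some power of $u'u$ lies in $\sN$. Hence $R_l(u'u)$ is nilpotent for $l\in\Sigma$. It commutes with Frobenius on the stalks, so $t_{u'u}=0$. Thus $u\in\sN$. The last assertion follows by \cite[Lemma 2]{jannsen}.
\end{proof}

Let $\sM(S)$ be the pseudo-abelian envelope of $\Chow(S)/\sH$. By Theorem \ref{tjannsen} and the lifting of idempotents, it is a Krull--Schmidt category, and its quotient by its radical is $\Num(S)$. Thus \emph{$G(S)$ is the free abelian group on the indecomposable objects of $\sM(S)$.} Recall that a morphism with indecomposable source is in the radical if and only if it is not a split monomorphism.

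The functors $R_l$ for $l\in\Sigma$, tensoring by $\L$, duality, restriction to open subsets and proper direct images are all defined on $\sM(-)$. The last four therefore act on $G(-)$. They are compatible with the homomorphism
\[K_0(\D(S))\to G(S),\qquad P\mapsto[P]\]
given by (W3).

\subsection{Zeta functions}
For $Q=(P,e)\in\Num(S)$, set
\[\zeta_x(Q,s)=\exp\sum_{n\ge1}t_e(x,n)\frac{N(x)^{-ns}}{n},\qquad\zeta(Q,s)=\prod_x\zeta_x(Q,s).\]
We extend this multiplicatively to $G(S)$. For $P\in\D(S)$ we have $\zeta_x([P],s)=\zeta(i_x^*P,s)$, because both sides are multiplicative and they agree on $\Chow(S)$.

\begin{prop}\label{pzeta}
Let $Q\in G(S)$.\\
a) $\zeta_x(Q,s)$ lies in $\Q(N(x)^{-s})$, and its inverse zeroes and poles are Weil numbers. The product $\zeta(Q,s)$ converges absolutely in some half-plane.\\
b) $\zeta_x(\L Q,s)=\zeta_x(Q,s-1)$. If $f:S\to S'$ is finite, then $\zeta_{x}(f_*Q,s)=\prod_{f(y)=x}\zeta_y(Q,s)$.\\
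c) If $S$ is an $\F_q$-scheme, then $\zeta(Q,s)\in\Q(q^{-s})$, and its inverse zeroes and poles are Weil numbers. If $S$ is also proper and integral of dimension $d$, then $\zeta(DQ,d-s)=Aq^{-Bs}\zeta(Q,s)$, with
\begin{equation}\label{eqAB}
A=\det\bigl(-\Fr\mid R\Gamma(S_{\bar\F_q},R_lQ)\bigr)\in\Q^*,\qquad B=\chi(S_{\bar\F_q},R_lQ).
\end{equation}
d) Multiplication by $1-\L$ is injective on $G(S)$.
\end{prop}

\begin{proof}
For a)--c), we may assume that $Q$ is a direct summand in $\sM(S)$ of some $P\in\Chow(S)$. Then
\[\zeta_x(Q,s)=\det\bigl(1-N(x)^{-s}\Fr_x\mid(R_lQ)_x\bigr)^{-1}\]
for $l\in\Sigma$ prime to $N(x)$. This gives b). Since $\Q[[T]]\cap\bar\Q_l(T)\subset\Q(T)$, it also gives the first part of a), by (W5). The eigenvalues which occur are among those of $P$. Their number is bounded by constructibility, and their absolute values are bounded by a fixed power of $N(x)$ by \cite[3.3.4]{weil2}. Convergence follows by comparison with $\zeta(S,s)$.

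In c), Grothendieck's trace formula expresses $\zeta(Q,s)$ in terms of $H=R\Gamma_c(S_{\bar\F_q},R_lQ)$. This is a direct summand of the realisation of a motive over $\F_q$, whence the first claim. If $S$ is proper, the corresponding complex for $DQ$ is $H^\vee(-d)[-2d]$. The functional equation follows on applying
\[(1-\alpha^{-1}q^{s})^{-1}=-\alpha q^{-s}(1-\alpha q^{-s})^{-1}\]
to each eigenvalue $\alpha$ of $H$. It shows in turn that $A$ is rational, and that $A$ and $B$ do not depend on $l$.

d) The operator $\L$ permutes the basis of $G(S)$, so it suffices to see that it has no finite orbit. If $Q=(P,e)$ is isomorphic to $\L^mQ$ with $m\ne0$, then $t_e(x,n)=N(x)^{mn}t_e(x,n)$. So $t_e=0$, and $Q=0$ by Lemma \ref{lcancel}.
\end{proof}

\section{Finite morphisms and small summands}\label{s3}

In this section, $S$ and $T$ are normal and integral.

\subsection{Finite direct images preserve the radical}
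We call $f:T\to S$ \emph{quasi-Galois}, with group $\Gamma$, if $T$ is the normalisation of $S$ in a finite normal extension of its function field with automorphism group $\Gamma$. Then $\Gamma$ acts transitively on the geometric fibres of $f$.

\begin{lemma}\label{lgalois}
Let $f:T\to S$ be quasi-Galois with group $\Gamma$.\\
a) Every $P\in\Chow(S)$ is a direct summand of $f_*P'$ for some $P'\in\Chow(T)$.\\
b) For $P,P'\in\Chow(T)$, the map
\[\bigoplus_{\gamma\in\Gamma}\Hom(\gamma_*P,P')\to\Hom(f_*P,f_*P'),\]
given by $f_*$ and the identifications $f_*\gamma_*=f_*$, is surjective.
\end{lemma}

\begin{proof}
a) The unit $P\to f_*f^*P$ is an isomorphism onto the image of the projector $|\Gamma|^{-1}\sum\gamma$, as one checks at geometric points. So it has a retraction $r$. Since $f^*P$ has weights $\le0$, there is a morphism $\alpha:f^*P\to P'$ as in (W2), with $P'\in\Chow(T)$. The fibre of $f_*\alpha$ has weights $\le-1$, so $r$ factors through $f_*\alpha$.

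b) Let $Y=T\times_ST$, with projections $p_1,p_2$. As a set, $Y$ is the union of the graphs $Y_\gamma$ of the elements of $\Gamma$. Put $N=p_1^*P$, which has weights $\le0$. For a closed subset $Z$ of $Y$, write $N_Z$ for the direct image of the restriction of $N$ to $Z$.

The fibre of $N_{Z\cup Z'}\to N_Z\oplus N_{Z'}$ is $N_{Z\cap Z'}[-1]$. By induction on the number of closed subsets, the fibre of $N\to\bigoplus_\gamma N_{Y_\gamma}$ has weights $\le-1$. Applying $p_{2*}$ and proper base change, we get a morphism
\[f^*f_*P\to\bigoplus_\gamma\gamma_*P\]
whose fibre has weights $\le-1$. Its components are the counits of the $\gamma_*P$. By (W2), every morphism $f^*f_*P\to P'$ factors through it. The claim follows by adjunction.
\end{proof}

For motives of abelian type, a statement like the next one is proved by a different method in \cite[\S 6]{wild2}.

\begin{prop}\label{prad}
If $f:T\to S$ is finite and surjective, then $f_*:\sM(T)\to\sM(S)$ sends the radical into the radical.
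\end{prop}

\begin{proof}
Suppose first that $f$ is quasi-Galois with group $\Gamma$. Let $Q\in\sM(T)$ be \emph{induced}, i.e. of the form $\bigoplus_\gamma\gamma_*Q_0$, and let $E=\End(Q)$. Then $\Gamma$ acts on $E$ and on $f_*Q$. By Lemma \ref{lgalois} b), $\End(f_*Q)$ is a quotient of the skew group algebra $E\rtimes\Gamma$. The ideal of $E\rtimes\Gamma$ generated by $\rad E$ is nilpotent. The quotient by this ideal is $(E/\rad E)\rtimes\Gamma$, which is semi-simple by Maschke's theorem. Therefore
\begin{equation}\label{eqrad}
\rad\End(f_*Q)\text{ is the ideal generated by }f_*(\rad\End Q).
\end{equation}
A radical morphism $Q_1\to Q_2$ may be viewed as a radical endomorphism of any object which has $Q_1\oplus Q_2$ as a direct summand. We may take this object to be induced, so the proposition holds for $f$.

In general, choose $h:T'\to T$ such that $h$ and $fh$ are quasi-Galois. By Lemma \ref{lgalois} a), any radical morphism $u$ of $\sM(T)$ may be viewed as a radical endomorphism of $h_*Q$, with $Q$ induced. By \eqref{eqrad} applied to $h$, we can write $u=\sum a_i\circ h_*(r_i)\circ b_i$ with the $r_i$ radical. The morphisms $(fh)_*(r_i)$ are radical by the first case. Hence so is $f_*u$.
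\end{proof}

\subsection{Truncation by the codimension}

\begin{defn}
Let $c\ge1$. A simple object of $\Num(S)$ is \emph{$c$-small} if it is a direct summand of $i_*P$, where $i:Z\to S$ is a closed immersion of codimension $\ge c$ and $P\in\Chow(Z)$. Let $\tau_c$ be the projector of $G(S)$ which kills the $c$-small simple objects and fixes the other ones.
\end{defn}

It is equivalent to state this definition with the indecomposable objects of $\sM(S)$. By (W3), $\tau_c$ kills the image of $K_0(\D(Z))$ for any $Z$ of codimension $\ge c$.

\begin{thm}\label{ttau}
The projector $\tau_c$ commutes with $\L$, with $D$, with restriction to nonempty open subsets, and with $f_*$ for $f:T\to S$ finite and surjective.
\end{thm}

\begin{proof}
The functors $\L\otimes-$ and $D$ permute the indecomposable objects and preserve each $i_*\Chow(Z)$. This settles the first two cases.

Let $j:U\to S$ be an open immersion, and let $Q\in\sM(S)$ be indecomposable. By (W4), $\End(j^*Q)$ is a quotient of the local ring $\End(Q)$. So $j^*Q$ is zero or indecomposable. If $Q$ is $c$-small, then $j^*Q$ is zero or $c$-small. Conversely, suppose that $j^*Q$ is nonzero and $c$-small. By (W4), it is a direct summand of $j^*i_*P$, with $P\in\Chow(Z)$ and $Z$ of codimension $\ge c$ in $S$. Lift the inclusion and the projection to morphisms $Q\to i_*P\to Q$. Their composite is not in the maximal ideal of $\End(Q)$, so $Q$ is $c$-small.

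Now let $Q\in\sM(T)$ be indecomposable. Images and inverse images under $f$ preserve the codimension of closed subsets. So if $Q$ is $c$-small, then so are all the indecomposable summands of $f_*Q$.

Suppose that $Q$ is not $c$-small. We must show that every morphism $u:f_*Q\to i_*P'$ is radical, where $i:Z\to S$ has codimension $\ge c$ and $P'\in\Chow(Z)$. Write $Q$ as a direct summand of $P\in\Chow(T)$, so that $u$ is the restriction of a morphism $\tilde u:f_*P\to i_*P'$ of $\Chow(S)$. Let $i':f^{-1}(Z)\to T$ be the inclusion. Choose $i'^*P\to P_1$ as in (W2), with $P_1$ of weight $0$, and let $\alpha:P\to i'_*P_1$ be its adjoint.

By adjunction, $\tilde u$ factors through $i_*i^*f_*P=f_*i'_*i'^*P$. By (W2), it then factors through $f_*\alpha$. Since $Q$ is not $c$-small, the restriction of $\alpha$ to $Q$ is radical. So $u$ is radical by Proposition \ref{prad}.
\end{proof}

\section{The two $L$-functions}\label{s4}

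Let $S$ be a model of $K$.

\subsection{The correction along a divisor}
Let $v$ be a point of codimension $1$, with closure $i:Z_v\to S$. Given $y\in K_0(\D(\kappa(v)))$, choose a lift $\tilde y\in K_0(\D(Z_v))$ and put
\[\iota_v(y)=\tau_2(i_*\tilde y)\in G(S).\]
By \eqref{eqloc} for $Z_v$, this does not depend on the lift. For $P\in\D(S)$, define
\[\delta_v(P)=\iota_v\bigl([i_v^*P]-[\Upsilon_vP_K]\bigr).\]
This is additive on exact triangles. By \eqref{eqnear},
\begin{equation}\label{eqdelta}
(1-\L)\,\delta_v(P)=\iota_v(\psi_v(P)),\quad\text{where }\psi_v(P)=[i_v^!P]-\L[i_v^*P].
\end{equation}
By Proposition \ref{pzeta} d), this equation determines $\delta_v(P)$.

\begin{lemma}\label{ldelta}
a) If $P$ is dualisable near $v$, then $\delta_v(P)=0$. For a given $P$, this holds for all but finitely many $v$.\\
b) $\delta_v(DP)=D\delta_v(P)$.\\
c) If $f:T\to S$ is a finite surjective morphism of models and $P\in\D(T)$, then $\delta_v(f_*P)=\sum_{f(w)=v}f_*\delta_w(P)$.
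\end{lemma}

\begin{proof}
a) If $P$ is dualisable near $v$, then $i_v^!P\simeq i_v^*P\otimes i_v^!\un\simeq i_v^*P\otimes\L$ (cf. \cite[\S 8.2]{kahn}). So $\psi_v(P)=0$. Since $\D(K)$ is rigid, any $P$ is dualisable on a dense open subset, by continuity.

b) Since $S$ is regular at $v$, we have $i_v^!\omega_S\simeq\L$. This gives
\[D\iota_v(y)=\L\,\iota_v(y^*),\qquad[i_v^!DP]=\L[i_v^*P]^*,\qquad[i_v^*DP]=\L[i_v^!P]^*.\]
The last two formulas show that $\psi_v(DP)=-\L^2\psi_v(P)^*$. Hence
\begin{align*}
(1-\L)\delta_v(DP)&=-\L\, D\iota_v(\psi_v(P))\\
&=-\L(1-\L^{-1})D\delta_v(P)=(1-\L)D\delta_v(P),
\end{align*}
and we cancel $1-\L$.

c) Let $f_w:\Spec\kappa(w)\to\Spec\kappa(v)$ be induced by $f$. By base change for $i_v^*$ and $i_v^!$, we have $\psi_v(f_*P)=\sum_wf_{w*}\psi_w(P)$. By Theorem \ref{ttau}, $\iota_vf_{w*}=f_*\iota_w$. Now use \eqref{eqdelta}.
\end{proof}

\subsection{Two extension operators}

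\begin{prop}\label{pext}
The formulas
\[e^\mn(P_K)=\tau_1[P],\qquad e^\near(P_K)=\tau_2[P]-\sum_v\delta_v(P)\qquad(P\in\D(S))\]
define homomorphisms $K_0(\D(K))\to G(S)$. Both commute with $\L$, with restriction to nonempty open subsets and with direct images by finite surjective morphisms of models. Both satisfy $e(M^*)=De(M)$.
\end{prop}

\begin{proof}
The sum is finite by Lemma \ref{ldelta} a). By \eqref{eqloc}, we must check that the right-hand sides vanish when $P$ comes from an irreducible closed subset $Z\ne S$. This is clear for $e^\mn$. For $e^\near$, all the terms vanish if $Z$ has codimension $\ge2$. If $Z=Z_v$, then $\delta_v(P)=\tau_2[P]$, and $\delta_w(P)=0$ for $w\ne v$.

The compatibilities follow from Theorem \ref{ttau} and Lemma \ref{ldelta}. For an open subset $U$, note that $\delta_v(P)$ restricts to $\delta_v(P|_U)$ if $v\in U$, and to $0$ otherwise.
\end{proof}

\begin{defn}
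For $M\in\DM_\gm(K,\Q)$ and $?\in\{\near,\mn\}$, we set
\[L^?_x(M,s)=\zeta_x(e^?(M),s),\qquad L^?(S,M,s)=\zeta(e^?(M),s).\]
\end{defn}

The set $\Sigma$ plays no part in this definition.

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{pzeta} and \ref{pext} give everything except the normalisation and the last assertion.

For the normalisation, we may shrink $S$. So assume that $S$ is regular and that $M=P_K$, where $P$ is a direct summand of $p_*\un\otimes\L^n$ with $p$ smooth and projective. Then $P$ lies in $\Chow(S)$ and is dualisable, so all the $\delta_v(P)$ vanish. Let $Q$ be an indecomposable summand of $P$ in $\sM(S)$. For some $l\in\Sigma$, the complex $R_lQ$ is nonzero. Its cohomology sheaves are lisse on the irreducible scheme $S[1/l]$, so its generic stalk is nonzero. Hence $Q$ is not $1$-small. It follows that $e^\near(M)=e^\mn(M)=[P]$.

Finally, fix $v$ of codimension $1$, and a motive $N$ on an open subset of $Z_v$ with generic fibre $\Upsilon_vM$. Write $[M]=[P_K]$. The projector $\tau_2$ changes the factors $\zeta_x$ of a given class only on a closed subset of codimension $\ge2$. The finitely many nonzero $\delta_w(P)$ with $w\ne v$ have trivial factors outside $Z_w$. So, for $x$ in a dense open subset of $Z_v$,
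\[L_x^\near(M,s)=\zeta(i_x^*P,s)\cdot\frac{\zeta(i_x^*N,s)}{\zeta(i_x^*P,s)}=\zeta(i_x^*N,s).\]
For $d=1$ this says that $L^\near_v(M,s)=\zeta(\Upsilon_vM,s)$, which is Kahn's factor \cite[Th. 9.7]{kahn}.
\end{proof}

\begin{ex}
Let $d=2$, and let $\pi:\tilde S\to S$ be a resolution of singularities. For an irreducible exceptional curve $E$, let $k_E$ be the field of constants of its normalisation. The cycle classes of these curves give morphisms $N\to\pi_*\un\to N$, where $N$ is the sum of the direct images of $\L$ from the $\Spec k_E$. The composite is the intersection matrix of the geometric components, which is negative definite. So $\pi_*\un=N\oplus Q$.

In $\sM(S)$, the object $Q$ is self-dual, because $\pi_*\un$ and $N$ are. Its realisation is constant away from finitely many points. At these points its stalks lie in degrees $\le1$, so its costalks lie in degrees $\ge3$. Hence $Q$ has no $1$-small summand. All the $\delta_v(\pi_*\un)$ vanish, and we find
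\[L^\near(S,\un,s)=L^\mn(S,\un,s)=\zeta(\tilde S,s)\prod_E(1-|k_E|^{1-s}).\]
This is the zeta function of the intersection complex.
\end{ex}

\begin{rks}\label{rkfinal}
1) Kahn's construction divides the class of $i_v^*j_{v*}M$ by $1-\L$. At a closed point of a $d$-dimensional model, the analogue would be to divide the class of the punctured neighbourhood by $1-\L^d$. This is impossible in general. For $M=\un$ and the vertex of a cone over an elliptic curve $E$, that class is $(1-\L)[M(E)^*]$, and $[M(E)^*]$ is not divisible by $1+\L$. This is why $\tau_2$ enters the definition. We do not claim that $L^\near$ is given by iterated nearby cycles in codimension $\ge2$.

2) Suppose that $a:S\to\Spec\Z$ is proper and flat. The generic fibre of $a_*e^?(M)$ is a virtual homological motive over $\Q$, so it has a gamma factor \cite[\S 3]{serre}. This factor is multiplicative in $M$. For $S=\Spec O_K$, the virtual motive is the class of the direct image of $M$, and we recover the product of the archimedean factors of \cite{kahn}.
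\end{rks}

\section{Comparison with Serre's factors}\label{s5}

In this section and the next, $K$ is a global field. Its model $S$ is $\Spec O_K$, or the smooth projective curve with function field $K$.

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $X$ is connected and that $l\in\Sigma$. Let $i$ be the inclusion of $v$ in $S$. We write $H^n(N)$ for $H^n(R_lN)$.

By (W4), $M=M(X)^*$ is the generic fibre of some $P\in\Chow(S)$. Decompose $P$ in $\sM(S)$, and let $Q$ be the sum of the indecomposable summands which are not $1$-small. Then $e^\mn(M)=[Q]$, and the generic stalk of $R_lQ$ is $V=R\Gamma(\bar X,\bar\Q_l)$. We claim that the natural maps
\[\beta^n:H^n(i^!R_lQ)\to H^n(i^*R_lQ)\]
vanish. The source has weights $\ge n$ and the target has weights $\le n$, so only the parts of weight $n$ matter.

Suppose that $Q$ is a direct summand in $\sM(S)$ of some $P'\in\Chow(S)$. Suppose also that we are given $N_1,N_2\in\Chow(\kappa(v))$ and morphisms $N_2\to i^!P'$ and $i^*P'\to N_1$ such that, for all $n$,
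\begin{itemize}
\item[($*$)] $H^n(N_2)\to H^n(i^!P')$ is surjective on the parts of weight $n$, and $H^n(i^*P')\to H^n(N_1)$ is injective on them.
\end{itemize}
The composite $i_*N_2\to Q\to i_*N_1$ is radical, since $Q$ has no $1$-small summand. So it is given by a numerically trivial correspondence $b:N_2\to N_1$. By ($*$), the claim will follow if $b$ is homologically trivial.

In case (ii), take $P'=P$, and take $N_1,N_2$ from (W2). Then ($*$) follows from (W5), and $b$ is homologically trivial by hypothesis.

In case (i), de Jong's theorem \cite[Th. 4.1 and 8.2]{dejong} gives a regular scheme $p:\sX\to S$, projective and flat, whose generic fibre is an alteration of $X$. Put $P'=p_*\un$. Then $M$ is a direct summand of $P'_K$. By (W4), its complement extends to some $P''\in\Chow(S)$. We get $\tau_1[P']=\tau_1[P]+\tau_1[P'']$, so $Q$ is a direct summand of $P'$.

Let $Y\to\sX_v$ be the disjoint union of smooth projective alterations of the components of $\sX_v$. Take $N_1=M(Y)^*$ and $N_2=N_1\otimes\L$, with the pull-back and Gysin morphisms. The injectivity in ($*$) follows from cohomological descent for a smooth projective hypercovering of $\sX_v$ which starts with $Y$. The surjectivity is the dual statement.

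The K\"unneth components of $b$ are algebraic \cite{km}, so they are numerically trivial too. They act as maps $H^n(\bar Y)(-1)\to H^{n+2}(\bar Y)$, and $\dim Y\le2$. For $n=0$ and $n=2$, they are given geometrically by divisor classes. For $n=1$ and $\dim Y=2$, we use the algebraic isomorphism $H^3\simeq H^1(-1)$; the component is then given by an endomorphism of the Picard variety up to isogeny. In all these cases, numerical and homological equivalence agree \cite{kleiman}. This proves the claim.

The localisation sequence now breaks up into short exact sequences
\[0\to H^n(i^*R_lQ)\to H^n(I_v,V)\to H^{n+1}(i^!R_lQ)\to0.\]
So $H^n(i^*R_lQ)$ is the part of $H^n(I_v,V)$ of weights $\le n$. We also have
\[0\to H^{n-1}(V)_{I_v}(-1)\to H^n(I_v,V)\to H^n(V)^{I_v}\to0.\]
The weight-monodromy conjecture is assumed in case (ii). It is known in case (i), by \cite{rz}, \cite{dejong} and \cite[1.8.4]{weil2}. It implies that the left-hand term has weights $\ge n+1$ and the right-hand term has weights $\le n$. Hence $H^n(i^*R_lQ)\simeq H^n(V)^{I_v}$, as required.
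\end{proof}

\section{Conductors and uniqueness}\label{s6}

\subsection{The local character}
Let $W_v$ be the Weil group of $K_v$, and let $l\nmid N(v)$. Let $\rho_{v,l}(M)$ be the alternating sum of the semi-simplifications of the $W_v$-modules $H^n(R_lM)$. By the local monodromy theorem, inertia acts on it through a finite quotient. By \cite[Rem. 9.9]{kahn},
\begin{equation}\label{eqss}
L_v^\near(M,s)=\det\bigl(1-N(v)^{-s}\Fr_v\mid\rho_{v,l}(M)^{I_v}\bigr)^{-1}.
\end{equation}

The next statement is due to Ochiai for varieties \cite{ochiai}, and to T.~Saito in the presence of correspondences \cite{saito}. We recall how it follows from \eqref{eqss}.

\begin{lemma}\label{lchar}
The character of $\rho_{v,l}(M)$ has values in $\Q$ and does not depend on $l$.
\end{lemma}

\begin{proof}
Fix two primes $l,l'$. Choose an open subgroup $J$ of $I_v$, normal in the Galois group of $K_v$, which acts trivially on $\rho_{v,l}(M)$ and $\rho_{v,l'}(M)$. Let $\sigma\in W_v$ lift a positive power of $\Fr_v$. The closed subgroup generated by $\sigma$ and $J$ is open. So it is the Galois group of the completion of a finite separable extension $K'/K$ at some place $w$. Its inertia group is $J$, and $\sigma$ is a geometric Frobenius. By \eqref{eqss}, both traces of $\sigma$ are equal to the coefficient of $N(w)^{-s}$ in $L^\near_w(M_{K'},s)$.

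For arbitrary $\sigma$, let $\Phi$ lift $\Fr_v$. The sequence $k\mapsto\tr(\sigma\Phi^k)$, $k\in\Z$, is an exponential polynomial. For $k\gg0$ it is rational and the same for $l$ and $l'$. The minimal linear recurrence of this tail has rational coefficients, and it determines the whole sequence.
\end{proof}

We write $\rho_v(M)$ for the complex virtual representation of $W_v$ with this character. Its dimension is $\chi(M)=\tr(1_M)$. Let $a_v(M)\in\Z$ be its Artin conductor, and put $\ff(M)=\sum_va_v(M)\,v$. Given an additive character $\psi_v$ and a Haar measure $dx_v$ on $K_v$, put
\[\varepsilon_v(M,s)=\varepsilon(\rho_v(M)\otimes|\cdot|_v^s,\psi_v,dx_v),\]
the local constant of \cite[Th. 4.1]{const}. These invariants are independent of $l$, in any characteristic, and they depend only on the class of $M$ in $K_0(\D(K))$.

\begin{thm}\label{teps}
Let $K$ be a function field of genus $g$, with field of constants $\F_q$. Take $(\psi_v)$ from a nontrivial character of $\mathbf{A}_K/K$, and $(dx_v)$ from the Tamagawa measure. Then
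\[L^\near(M,s)=\prod_v\varepsilon_v(M,s)\cdot L^\near(M^*,1-s).\]
In particular, $B=(2-2g)\chi(M)-\deg\ff(M)$.
\end{thm}

\begin{proof}
Identify $\bar\Q_l$ with $\C$, and let $V=H^n(R_lM)$. Grothendieck's functional equation and Laumon's product formula \cite[Th. 3.2.1.1]{laumon} give
\[L(V,s)=\prod_v\varepsilon_v(V,s)\cdot L(V^*,1-s).\]
The quotient $\varepsilon_v(V,s)L_v(V^*,1-s)/L_v(V,s)$ is unchanged when $V|_{W_v}$ is replaced by its semi-simplification. Indeed, let $\alpha$ run through the eigenvalues of Frobenius which are gained on the inertia invariants, and put $T=N(v)^{-s}$. The three terms are multiplied respectively by
\[\prod(-\alpha T)^{-1},\qquad\prod(1-(\alpha T)^{-1})^{-1},\qquad\prod(1-\alpha T)^{-1}\]
(cf. \cite[8.12]{const}). Make this replacement at the finitely many ramified places, take the alternating product over $n$, and use \eqref{eqss}.

Finally, $\varepsilon_v(M,s)$ is a constant multiple of $N(v)^{-s(a_v(M)+n(\psi_v)\chi(M))}$, where $n(\psi_v)$ is the order of $\psi_v$. Since $\sum_vn(\psi_v)\deg v=2g-2$, the formula for $B$ follows.
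\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{tuniq}
Suppose given a series $\Lambda_w(M,s)\in1+T\Q[[T]]$, $T=N(w)^{-s}$, for every finite separable extension $K'/K$, every finite place $w$ of $K'$ and every $M\in\DM_\gm(K',\Q)$. Assume that:
\begin{enumerate}
\item[(i)] $\Lambda_w$ is multiplicative on exact triangles;
\item[(ii)] $\Lambda_w(f_*M,s)=\prod_{w'\mid w}\Lambda_{w'}(M,s)$ for $f$ finite and separable;
\item[(iii)] if $M$ is a Chow motive with good reduction at $w$, then $\Lambda_w(M,s)$ is the zeta function of its reduction;
\item[(iv)] $\Lambda_w(M,s)$ depends only on the $K$-isomorphism class of the pair $(K'_w,\rho_w(M))$.
\end{enumerate}
Then $\Lambda_w=L^\near_w$ for all $w$.
\end{thm}

\begin{proof}
The factors $L^\near_w$ satisfy (i)--(iv), by Theorem \ref{A} and \eqref{eqss}.

Let $F$ be a finite separable extension of some $K_v$, and let $F_0$ be the separable algebraic closure of $K$ in $F$. It is a henselian field with the same absolute Galois group as $F$. Let $R(F)$ be the set of virtual representations of the Weil group of $F$ given by motives over finite extensions of $K$ which are contained in $F_0$ and dense in $F$. These extensions form a directed set, so $R(F)$ is a group. The groups $R(F)$ are stable under restriction and induction, because any finite separable extension of $F$ comes from a global extension with a single place above the given one.

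By (i), (ii) and (iv), $\log(\Lambda/L^\near)$ defines homomorphisms
\[\lambda_F:R(F)\to T\Q[[T]],\qquad\lambda_F(\Ind\rho)(T)=\lambda_{F'}(\rho)(T^{f(F'/F)}),\]
where $f(F'/F)$ is the residue degree. We must show that they vanish.

\emph{Step 1: $\lambda_F(\rho)=0$ if $\rho$ is unramified.} Let $\F_q$ be the residue field of $F$. By Lemma \ref{lchar}, $\rho$ is an integral combination of sums of unramified characters, each sum being taken over the Galois orbit of a number $\alpha$. By \eqref{eqss}, $\alpha$ is an eigenvalue of Frobenius on a motive over $\F_q$. So, for $m$ large, $q^m\alpha$ is a Weil integer of some weight $k\ge1$. We may therefore write $\alpha=q^{-m}\beta^k$, with $\beta$ a Weil integer of weight $1$.

By the Honda--Tate theorem \cite{tate}, there is an abelian variety $A$ over $\F_q$ whose eigenvalues are the conjugates of $\beta$, with equal multiplicities. Replacing $A$ by $(A\times A^\vee)^4$, we may assume it principally polarised (Zarhin's trick). The moduli stack of principally polarised abelian varieties is smooth over $\Z$ \cite[Ch. I, \S 4]{fc}. So $A$ lifts to the henselian valuation ring of $F_0$, and hence to the local ring of some finite extension of $K$ inside $F_0$.

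By \cite{dm}, the exterior powers of $H^1(\bar A)$ are then realised by Chow motives with good reduction. By Newton's identities, the $k$-th power sum of the eigenvalues is an integral polynomial in these exterior powers. Thus a positive multiple of the orbit of $\alpha$ is an integral combination of characters of Chow motives with good reduction. We conclude by (iii), since $T\Q[[T]]$ is torsion-free.

\emph{Step 2: the general case.} Given $\rho\in R(F)$, choose a finite Galois extension of $F$ over which $\rho$ is unramified, of degree $n$ say. Let $F'$ be its compositum with the unramified extension of degree $n$. The group $\Gamma=\operatorname{Gal}(F'/F)$ has exponent $n$, and its quotient by its inertia subgroup $I$ has order $n$. By Artin's induction theorem,
\[\rho=\sum_Hc_H\Ind(\rho|_{F_H}),\qquad c_H\in\Q,\]
where $H$ runs through the cyclic subgroups of $\Gamma$ and $F_H$ is the fixed field of $H$.

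If $f(F_H/F)=1$, then $H$ maps onto $\Gamma/I$. Since $|H|\le n$, this forces $H\cap I=1$. So $\rho|_{F_H}$ is unramified, and this term contributes nothing by Step 1. All the other terms have $f(F_H/F)\ge2$. Consequently, if all the maps $\lambda_F$ vanish modulo $T^r$, then they all vanish modulo $T^{2r}$. They vanish modulo $T$, so they are zero.
\end{proof}

\begin{rk}
Condition (iv) cannot be dropped. The factors $L^\mn_w$ satisfy (i)--(iii). Let $E$ be an elliptic curve with split multiplicative reduction at $w$. Then $L^\near_w(M(E)^*,s)=1$ by \eqref{eqss}, whereas $L^\mn_w(M(E)^*,s)=(1-N(w)^{1-s})^{-1}$ by Theorem \ref{B}.
\end{rk}

\end{document}
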